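\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[left=2.3cm,right=2.3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Ent}{Ent}

\title[LIL and an exponential inequality for random polytopes]{Laws of the iterated logarithm and an exponential inequality for random polytopes in arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

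\begin{abstract}
Let $K_n$ be the convex hull of the first $n$ terms of an i.i.d.\ uniform sequence in a convex body $K\subset\R^d$, $d\ge2$. We show that the volume and every face number of $K_n$ obey the Law of the Iterated Logarithm, with the exact constant and with no assumption on $K$. The same holds for Poisson polytopes of growing intensity.

The result is derived from a Law of the Iterated Logarithm for Poisson functionals whose chaos expansion may be infinite. Its main hypothesis is verified through an estimate on volume growth in Hilbert geometries, which we prove using the Cheng--Yau metric. We also obtain a Bernstein inequality for the missed volume, at the scale of its variance and with constants depending only on $d$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation and informal description of main results}

Suppose that points arrive over time, so that at time $t$ one sees a Poisson process $\eta_t$ of intensity $t\lambda$, and let $f$ be a fixed functional. A central limit theorem describes $f(\eta_t)$ at one large time, whereas the Law of the Iterated Logarithm (LIL) describes the extreme fluctuations of the whole trajectory. Adamczak and Kutek \cite{AK} proved the LIL for multiple Wiener--It\^o integrals and Poisson $U$-statistics. These functionals have finite chaos expansions. Many basic functionals of stochastic geometry do not, and the classical examples are those of the convex hull.

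Let $X_1,X_2,\ldots$ be independent uniform points in a convex body $K\subset\R^d$, $d\ge2$, and let $K_n$ be the convex hull of the first $n$ of them. Let $\varphi$ be the volume or the number of faces of a given dimension. Our main result, Theorem \ref{thm:polytopes}, states that for \emph{every} $K$, almost surely,
\begin{equation}\label{eq:intro}
\limsup_{n\to\infty}\ \pm\frac{\varphi(K_n)-\E\varphi(K_n)}{\sqrt{2\Var\varphi(K_n)\log\log n}}=1,
\end{equation}
and that the cluster set is $[-1,1]$. We deduce it from Theorem \ref{thm:general}, a LIL for general Poisson functionals formulated in terms of the first two difference operators.

The difficulty is that a single point may have a very large influence. In a circular cone of dimension $d\ge3$, all caps parallel to tangent hyperplanes of the lateral surface contain the apex. A point falling close enough to the apex therefore interacts with all of them. To prove \eqref{eq:intro} we show that, in any convex body, points with influence close to the standard deviation eventually cease to appear.

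This takes two steps. A weighted Hilbert inequality bounds the probability of seeing such a point at time $t$ by $Cm(t)^{-c}$, where $m(t)$ is the order of the expected number of vertices and $c>0$ is small. Since $m(t)$ may grow as slowly as $(\log t)^{d-1}$, this bound need not be summable along $t=2^k$. The second step observes that influential points come from balls of superpolynomial volume in the Hilbert geometry of $K$. Theorem \ref{thm:growth} bounds the measure of the centers of such balls, accumulated over \emph{all} scales up to $t$, essentially by $m(t)$. Thus every scale containing many of them forces $m$ to grow, and the series converges.

The Hilbert inequality also yields a Bernstein inequality for the missed volume, which is Theorem~\ref{thm:bernstein}.

\subsection*{Connections with previous results}

Apart from \cite{AK}, laws of the iterated logarithm in stochastic geometry have been proved by Krebs \cite{Kr} for translation invariant stabilizing functionals, and by Sakihara and Tsunoda \cite{ST} for geometric functionals in the sparse regime. We know of no earlier version of \eqref{eq:intro}, even for a ball or a polygon.

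Central limit theorems for random polytopes were obtained for smooth bodies by Reitzner \cite{Re} and Vu \cite{Vu2}, for polytopes by B\'ar\'any and Reitzner \cite{BR2}, and for all planar bodies by Pardon \cite{Pa}; see also \cite{Th}. Grote and Th\"ale \cite{GT} proved concentration inequalities and moderate deviations in the ball. For general bodies, the concentration inequality of Vu \cite{Vu1} has a variance proxy determined by the largest region visible from a point, and the deviation inequality of Brunel \cite{Br} works at the scale $n^{-2/(d+1)}$. Theorem \ref{thm:bernstein} works at the scale of the actual variance, for each $K$.

We rely on the theory of the wet part due to B\'ar\'any and Larman \cite{BL} and on the variance lower bound of \cite{BR1}. The operator $H$ of Section \ref{sec:hilbert} is the Hilbert matrix of a convex set, studied by Bampouras and Perfekt \cite{BP} and Bampouras \cite{Ba}. We prove its $L_2$ boundedness for completeness, and claim no novelty for it or for the variance upper bound that it implies. The Cheng--Yau metric was applied to Hilbert geometry by Benoist and Hulin \cite{BH} and Tholozan \cite{Tho}. The identity \eqref{eq:bochner} is a real form of the classical curvature formula for subbundles of the tangent bundle of a K\"ahler--Einstein manifold. The principle that nonpositively curved spaces with small boundaries must be flat goes back at least to Adams and Ballmann \cite{AB}.

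\subsection*{Organization of the article}
Section \ref{sec:main} contains the notation and the main theorems, and Section \ref{sec:appl} gives some special cases. The proofs are in Section \ref{sec:proofs}. Appendix \ref{app:tools} states the analytic results that we quote, and Appendix \ref{app:binomial} compares Poisson samples with samples of fixed size.

\section{Main results}\label{sec:main}

\subsection{Notation and setting}

\subsection*{The time dependent process}
Let $\lambda$ be a Borel probability measure on a Polish space $\XX$. Take a Poisson process on $\XX\times[0,\infty)$ with intensity $\lambda(dx)\,dt$, and let $\eta_t$ consist of the locations of its points with time coordinate at most $t$. For a measurable function $f$ of finite configurations and $F_t=f(\eta_t)$, put
\[
D_xF_t=f(\eta_t+\delta_x)-f(\eta_t),\qquad D^2_{x,y}F_t=D_yD_xF_t .
\]
We say that a family $(Z_t)$, with real or integer index, \emph{satisfies the LIL} if almost surely
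\[
\frac{Z_t-\E Z_t}{\sqrt{2\Var Z_t\,\log\log t}}
\]
stays bounded as $t\to\infty$ and has cluster set $[-1,1]$.

\subsection*{Random polytopes}
We write $|\cdot|$ for the volume, $[X]$ for the convex hull of $X$, and $f_j$ for the number of $j$-dimensional faces. Let $K\subset\R^d$, $d\ge2$, be a convex body with $|K|=1$, and let $\lambda$ be the uniform measure on $K$. Put $\Pi_t=[\eta_t]$, and let $K_n$ be the convex hull of the first $n$ points to arrive. The letter $\varphi$ denotes the volume or one of $f_0,\ldots,f_{d-1}$. In statements about convex bodies, the positive constants $c,C,t_0$ depend only on $d$, and $C_p$ only on $d$ and $p$.

A \emph{cap} is the intersection of $K$ with a closed half-space. The \emph{wet part} $K(\varepsilon)$ is the union of all caps of volume at most $\varepsilon$. Set
\[
m(t)=t\,|K(1/t)| .
\]
By \cite{BL} and \cite[Theorem 3.1]{BR1}, respectively, for $t\ge t_0$ we have
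\begin{gather}
c(\log t)^{d-1}\le m(t)\le Ct^{(d-1)/(d+1)},\label{eq:m}\\
t^2\Var|\Pi_t|\ge c\,m(t),\qquad \Var f_j(\Pi_t)\ge c\,m(t).\label{eq:lower}
\end{gather}

\subsection{An exponential inequality}

\begin{theorem}\label{thm:bernstein}
For every convex body $K\subset\R^d$ of volume one, all $t\ge t_0$ and all $r>0$,
\[
\p\Big(|K\setminus\Pi_t|\ge\E|K\setminus\Pi_t|+\frac rt\Big)\le\exp\Big(-c\min\Big(\frac{r^2}{m(t)},\,r\Big)\Big).
\]
The same bound, multiplied by $2$, holds for $K_n$ with $t=n$.
\end{theorem}

\begin{remark}
By \eqref{eq:lower}, one may replace $m(t)$ by the variance of $t|\Pi_t|$. The linear term has the right order, since a cap of volume $r/t$ is empty with probability $e^{-r}$. We assert no exponential bound for the opposite tail.
\end{remark}

\subsection{Laws of the iterated logarithm}

\begin{theorem}\label{thm:polytopes}
Let $K\subset\R^d$, $d\ge2$, be any convex body, and let $\varphi$ be the volume or one of $f_0,\ldots,f_{d-1}$. Then both $(\varphi(K_n))_n$ and $(\varphi(\Pi_t))_t$ satisfy the LIL.
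\end{theorem}

The probabilistic part of the proof is the following general statement. In it, $\sigma_T(x)$ measures the influence of a point at $x$, in units of $a_T$.

\begin{theorem}\label{thm:general}
Let $F_t=f(\eta_t)$ be square integrable for all $t$, and let $\beta\in(0,1]$. Suppose that for all large $T$ we are given numbers $a_T,m_T>0$ and a measurable function $\sigma_T\ge0$ on $\XX$. Put $\nu_T=T\lambda$. Assume that the following conditions hold for all $t\in[T/2,2T]$ and $p\ge2$, with constants independent of $t$ and $T$.
\begin{itemize}
\item[(A1)] For almost all $x,y$,
\[
\|D_xF_t\|_p+\|D^2_{x,y}F_t\|_p+\int\|D^2_{x,z}F_t\|_p\,\nu_T(dz)\le C_p\,a_T\,\sigma_T(x).
\]
\item[(A2)] $\int(\sigma_T^2+\sigma_T^{2+2\beta})\,d\nu_T\le Cm_T$.
\item[(A3)] $\Var F_t\ge c\,a_T^2m_T$ and $m_T\ge c\log T$.
\item[(A4)] The sets $E_T=\{\sigma_T>m_T^{1/2-\beta/8}\}$ satisfy $\sum_k\nu_{2^k}(E_{2^k})<\infty$.
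\end{itemize}
Then $(F_t)$ satisfies the LIL.
\end{theorem}

\section{Applications}\label{sec:appl}

\subsection{Polygons and smooth bodies}
When the first two moments are known asymptotically, Theorem \ref{thm:polytopes} becomes explicit. If $K$ is a polygon with $r$ vertices, then $\E f_0(K_n)=\frac{2r}3\log n+O(1)$ and $\Var f_0(K_n)\sim\frac{10r}{27}\log n$; see \cite{RS,GRT}. Hence, almost surely,
\[
\limsup_{n\to\infty}\ \pm\frac{f_0(K_n)-\frac{2r}3\log n}{\sqrt{\log n\,\log\log n}}=\sqrt{\frac{20r}{27}} .
\]
Note that the iterated logarithm is taken of $n$, and not of the variance.

If $K$ has a $C^3$ boundary of positive curvature, then $n^{-(d-1)/(d+1)}\Var f_j(K_n)$ converges to a multiple $s_j^2$ of the affine surface area of $K$ \cite{CY}. So the cluster set of
\[
\frac{f_j(K_n)-\E f_j(K_n)}{\sqrt{2n^{(d-1)/(d+1)}\log\log n}}
\]
is almost surely $[-s_j,s_j]$.

\subsection{Stabilizing functionals}
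Taking $\sigma_T\equiv1$, $m_T=T$ and $a_T=T^\alpha$ in Theorem \ref{thm:general} gives the following corollary. Its assumptions are a version, with all moments, of those under which Last, Peccati and Schulte \cite{LPS} prove the central limit theorem.

\begin{cor}
Let $F_t=f(\eta_t)$ be square integrable and let $\alpha\in\R$. Suppose that for large $t$ we have $\Var F_t\ge ct^{1+2\alpha}$ and, for all $p\ge2$ and almost all $x,y$,
\[
\|D_xF_t\|_p+\|D^2_{x,y}F_t\|_p+t\int\|D^2_{x,z}F_t\|_p\,\lambda(dz)\le C_pt^\alpha .
\]
Then $(F_t)$ satisfies the LIL.
\end{cor}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Preliminaries}\label{sec:prelim}

Let $K$ be a convex body of any volume. The letter $\ell$ always ranges over the nonzero affine functions that are nonnegative on $K$. For $x,y\in K$ put
\[
B_x=(K-x)\cap(x-K),\qquad u(x)=|B_x|,\qquad \omega(x,y)=u\Big(\frac{x+y}2\Big).
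\]
Thus $x+B_x$ is the Macbeath region at $x$. The function $u$ is continuous and vanishes on $\partial K$. For $x\in\inter K$, the set $B_x$ is the unit ball of the norm $\|v\|_x=\sup_\ell|\ell(x+v)-\ell(x)|/\ell(x)$. Consequently,
\begin{equation}\label{eq:order}
\ell(y)\le r\ell(x)\text{ for all }\ell\quad\Longrightarrow\quad B_y\subseteq rB_x,\quad u(y)\le r^du(x).
\end{equation}
In particular $u(x),u(y)\le2^d\omega(x,y)$.

The \emph{core} of a cap $A$ with $|A|>0$ and centroid $o$ is the set $(o+A)/2$, of volume $2^{-d}|A|$. We have
\begin{equation}\label{eq:cap}
u\le2|A|\ \text{ on }A,\qquad A\subseteq z+2(d+1)B_z\ \text{ for $z$ in the core of }A .
\end{equation}
The first bound holds because $A$ contains half of $x+B_x$ for $x\in A$. The inclusion follows from $z+(A-o)/2\subseteq A$ and $A-A\subseteq(d+1)(A-o)$.

By John's theorem, $z+B_z/2$ contains a parallelepiped centered at $z$ of volume at least $cu(z)$. Split it into $2^d$ congruent open boxes $O_i(z)$ with common vertex $z$. Each open half-space with $z$ on its boundary contains one of them. Hence, for finite $X$,
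\begin{equation}\label{eq:boxes}
z\notin\inter[X]\quad\Longrightarrow\quad X\cap O_i(z)=\emptyset\text{ for some }i.
\end{equation}

To work \emph{at scale $T\ge t_0$} means to dilate a body of volume one so that $|K|=T$, and to write $m=m(T)$. Then $\nu_T$ becomes the Lebesgue measure, and $u,\omega$ are multiplied by $T$. The comparison of Macbeath regions with minimal caps and the economic cap covering theorem (\cite{BL}; see also \cite[Section 2]{BR2}) give, at scale $T$,
\begin{equation}\label{eq:doubling}
|\{u\le r\}|\le Cr^dm\qquad(r\ge1).
\end{equation}
Together with \eqref{eq:cap}, this implies $m(t)\ge c\,m(T)$ for $t\in[T/2,2T]$.

\subsection{A weighted Hilbert inequality}\label{sec:hilbert}

\begin{lemma}\label{le:hilbert}
There is $\beta=\beta(d)\in(0,1)$ such that, for every convex body $K\subset\R^d$, the operators
\[
Hf(x)=\int_K\frac{f(y)}{\omega(x,y)}\,dy,\qquad
H_\beta f(x)=\int_K\Big(\frac{\omega(x,y)}{u(x)}\Big)^\beta\frac{f(y)}{\omega(x,y)}\,dy
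\]
have norm at most $C$ on $L_2(K)$.
\end{lemma}

\begin{proof}
Let $h_K$ be the support function and put $\mathcal Rf(\xi)=\int_Kf(x)e^{\langle\xi,x\rangle-h_K(\xi)}dx$ for $\xi\in\R^d$. With $z=(x+y)/2$, the kernel of $\mathcal R^*\mathcal R$ is
\[
\int_{\R^d}e^{-2h_{K-z}(\xi)}d\xi=2^{-d}d!\,|(K-z)^\circ|\ge c|B_z^\circ|\ge \frac{c}{u(z)} .
\]
Here we used $B_z^\circ\subseteq(K-z)^\circ-(K-z)^\circ$, the Rogers--Shephard inequality and John's theorem. So to bound $H$ it suffices to bound $\mathcal R$.

The Poisson formula in the lower half-plane, at the point $-i$, gives for $s\ge0$
\[
e^{-s}=\int_\R e^{-isr}q(r)\,dr,\qquad q(r)=\frac1{\pi(1+r^2)}\Big(\frac{2r}{r-i}\Big)^d .
\]
Apply this with $s=h_K(\xi)-\langle\xi,x\rangle$. Writing $\widehat f(\xi)=\int f(x)e^{i\langle\xi,x\rangle}dx$, we get
\[
\mathcal Rf(\xi)=\int_\R q(r)e^{-irh_K(\xi)}\widehat f(r\xi)\,dr .
\]
By Minkowski's inequality and Plancherel's theorem,
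\[
\|\mathcal Rf\|_2\le(2\pi)^{d/2}\|f\|_2\int_\R|q(r)||r|^{-d/2}dr\le C\|f\|_2 .
\]
Thus $\|H\|\le A$ for some $A=A(d)\ge1$.

We now dominate $H_\beta$ by a Neumann series of $H$. Fix $x,y\in\inter K$ and put $z_0=(x+y)/2$. Let $J\ge0$ be the least integer with $4^{d(J+1)}u(x)>u(z_0)$. By continuity, we can choose successively $z_j$ on the segment from $x$ to $z_{j-1}$ with $u(z_j)=4^{-dj}u(z_0)$, for $1\le j\le J$. Put $M_j=z_j+B_{z_j}/2$. By \eqref{eq:order}, $2^{-d}\le u/u(z_j)\le(3/2)^d$ on $M_j$, so these sets are disjoint.

For $i\le j$ we have $\ell(x),\ell(z_j)\le2\ell(z_i)$, and also $\ell(y)\le2\ell(z_0)$. Take $0=j_0<j_1<\dots<j_k\le J$ and a chain $y=w_0,w_1,\ldots,w_k,w_{k+1}=x$ with $w_i\in M_{j_i}$ for $1\le i\le k$. Then $\ell(w_i),\ell(w_{i+1})\le3\ell(z_{j_i})$, and so $\omega(w_i,w_{i+1})\le3^du(z_{j_i})$ for $0\le i\le k$. Since $|M_j|=2^{-d}u(z_j)$, integration over all such chains shows that the kernel of $H^{k+1}$ at $(x,y)$ is at least
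\[
\binom Jk\frac{3^{-d}6^{-dk}}{\omega(x,y)} .
\]
Define $\beta$ by $4^{d\beta}=1+6^{-d}/(2A)$. The operator $\sum_{k\ge0}(2A)^{-k}H^{k+1}$ has norm at most $2A$. Its kernel is at least $3^{-d}4^{d\beta J}/\omega\ge c(\omega/u(x))^\beta/\omega$.
\end{proof}

In all statements about convex bodies, $\beta$ now denotes this exponent. At scale $T$ define
\[
\sigma(x)=\int_K(1+\omega(x,y))^{-d-2}dy,\qquad g=(1+u)^{-(d+1)/2}.
\]
By \eqref{eq:doubling}, $\|g\|_2^2\le Cm$. By \eqref{eq:order}, writing $\omega=\omega(x,y)$,
\begin{equation}\label{eq:kernel}
(1+\omega)^{-d-2}\le C\frac{g(x)g(y)}{1+\omega},\qquad (1+\omega)^{-d-2}\le C\frac{g(y)}{(1+\omega)^2}.
\end{equation}

\begin{lemma}\label{le:sigma}
At scale $T$ we have $\sigma\le C/u$ and $\int_K(\sigma+\sigma^2+\sigma^{2+2\beta})\le Cm$.
\end{lemma}

\begin{proof}
Let $S=\{y:\omega(x,y)\le r\}$. By \eqref{eq:order}, $\omega\le2^dr$ on $(x+B_x)\times S$. Therefore
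\[
\frac{u(x)|S|}{2^dr}\le\langle\one_{x+B_x},H\one_S\rangle\le C\sqrt{u(x)|S|},
\]
that is, $|S|\le Cr^2/u(x)$. Summing over $r=1,2,4,\ldots$ gives $\sigma\le C/u$.

By \eqref{eq:kernel} we have $\int\sigma\le C\langle g,Hg\rangle$, $\sigma\le CHg$ and $\sigma^{1+\beta}\le Cu^{-\beta}\sigma\le CH_\beta g$. It remains to apply Lemma \ref{le:hilbert}.
\end{proof}

\subsection{Difference operators of the convex hull}

We work at scale $T$. For a finite set $X\subset K$ write $\varphi(X)$ for $\varphi([X])$, and put
\[
W(w,X)=\int_K\one\Big\{\omega(w,z)\le2\ \text{ or }\ \frac{w+z}2\notin\inter[X]\Big\}\Big(1+\#\big(X\cap(z+2(d+1)B_z)\big)\Big)^ddz .
\]

\begin{lemma}\label{le:W}
If $x,y\in K$ and the points of $X$ are distinct and in general position, then
\[
|D_x\varphi(X)|\le CW(x,X),\qquad|D^2_{x,y}\varphi(X)|\le CW\Big(\frac{x+y}2,X\Big).
\]
\end{lemma}

\begin{proof}
If $\#X\le d$, then $W\ge|K|\ge1$ and the claim is trivial. Assume that $\#X>d$.

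Let $\mathcal F(w)$ be the family of $d$-element sets $S\subseteq X\cup\{y\}$ whose affine hull bounds a closed half-space that contains $w$ and misses $\inter[X]$. Let $A_S$ be the corresponding cap. We first show that
\begin{equation}\label{eq:count}
\sum_{S\in\mathcal F(w)}\max(1,|A_S|)\le2^dW(w,X).
\end{equation}
Translating the half-space if necessary, enlarge $A_S$ to a cap $A_S'$ of volume $\max(1,|A_S|)$. Let $z$ be in the core of $A_S'$. Then $(w+z)/2\in A_S'$. So either $A_S'=A_S$ and this midpoint is not in $\inter[X]$, or $|A_S'|=1$ and $\omega(w,z)\le2$. Moreover $S\subset z+2(d+1)B_z$ by \eqref{eq:cap}. Hence the number of cores containing a given $z$ is at most the integrand of $W$. Integration gives \eqref{eq:count}.

Let $\mathcal V(X)$ be the family of facets of $[X]$ visible from $x$. Adding $x$ increases the volume by the sum of the volumes of the pyramids with apex $x$ over these facets, and each pyramid lies in the cap cut off by its base.

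For face numbers we use the beneath--beyond description of $[X\cup\{x\}]$. Call a face, possibly empty, a horizon face if it is contained in a ridge that lies in exactly one member of $\mathcal V(X)$. Adding $x$ creates the pyramids over the horizon faces and destroys the other faces of the members of $\mathcal V(X)$. The contribution of a simplex to this count depends only on which members of $\mathcal V(X)$ contain it. In both cases we obtain
\[
|D_x\varphi(X)|\le C\sum_{S\in\mathcal V(X)}\max(1,|A_S|),\qquad
|D^2_{x,y}\varphi(X)|\le C\sum_{S\in\mathcal V(X)\triangle\mathcal V(X\cup\{y\})}\max(1,|A_S|),
\]
where facets are identified with their vertex sets.

Clearly $\mathcal V(X)\subseteq\mathcal F(x)$. A facet in the symmetric difference is either a facet of $[X]$ visible from both $x$ and $y$, or a facet of $[X\cup\{y\}]$ with vertex $y$ that is visible from $x$. Its outer half-space contains $x$ and $y$, so it belongs to $\mathcal F((x+y)/2)$. Now apply \eqref{eq:count}.
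\end{proof}

\begin{lemma}\label{le:moments}
At scale $T$, let $X$ be a Poisson process in $K$ of constant intensity in $[1/2,2]$, or a uniform sample of size between $T/4$ and $2T$. For $p\ge2$ and almost all $x,y$,
\[
\|W(x,X)\|_p+\|D_x\varphi(X)\|_p+\|D^2_{x,y}\varphi(X)\|_p+\int_K\|D^2_{x,z}\varphi(X)\|_p\,dz\le C_p\sigma(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:boxes}, $\p(z\notin\inter[X])\le2^de^{-cu(z)}$. The count in the definition of $W(w,X)$ is Poisson or binomial, with mean at most $Cu(z)\le C\omega(w,z)$. The Minkowski and Cauchy--Schwarz inequalities give
\[
\|W(w,X)\|_p\le C_p\tau(w),\qquad\text{where }\ \tau(w)=\int_K(1+\omega(w,z))^{-d-3}dz\le\sigma(w).
\]
By \eqref{eq:order}, both $\omega(x,z)$ and $\omega(x,\frac{y+z}2)$ are at most $2^d\omega(\frac{x+y}2,z)$. The first bound gives $\tau(\frac{x+y}2)\le C\sigma(x)$. To use the second, note that the image of $dy\,dz$ under $(y,z)\mapsto w=(y+z)/2$ has density $2^du(w)\le4^d\omega(x,w)$. Hence
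\[
\int_K\tau\Big(\frac{x+y}2\Big)dy\le C\int_K\omega(x,w)(1+\omega(x,w))^{-d-3}dw\le C\sigma(x).
\]
The claim follows from Lemma \ref{le:W}.
\end{proof}

\subsection{Proof of the exponential inequality}

\begin{proof}[Proof of Theorem \ref{thm:bernstein}]
Work at scale $t$. Let $\eta$ be the Poisson process of intensity one in $K$, and put
\[
P=[\eta],\qquad V=|K\setminus P|,\qquad J=\int_{K\setminus P}u^2,\qquad I(z)=\big|[P\cup(z+B_z/2)]\setminus P\big| .
\]
We begin with a deterministic estimate. Let $y\in[P\cup(z+B_z/2)]\setminus P$. A closed half-space that contains $y$ and misses $P$ must contain a point $x\in z+B_z/2$. Let $A$ be its cap. Since $\ell(z)\le2\ell(x)$, we have $\omega(z,y)\le2^d\omega(x,y)\le C|A|$. By \eqref{eq:cap}, each $w$ in the core of $A$ satisfies $u(w)\ge c|A|$ and $\omega(y,w)\le2|A|$. Therefore
\[
H(u\one_{K\setminus P})(y)\ge c|A|\ge c\,\omega(z,y).
\]
Dividing by $\omega(z,y)$ and integrating in $y$ gives $I\le CH^2(u\one_{K\setminus P})$. By Lemma \ref{le:hilbert}, there is $b=b(d)$ with $\int_KI^2\le b^2J/2$. The set $\{I>bu\}$ thus contributes at most half of $J$. Since $-I(z)\le D_zV\le0$, we conclude that
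\begin{equation}\label{eq:self}
\int_K(D_zV)^2dz\le b^2\int_Ku(z)^2\,\one\{z\notin P,\ I(z)\le bu(z)\}\,dz .
\end{equation}

Fix $z$, a box $O=O_i(z)$ and $\theta\ge0$. Let $V'$ and $I'$ be defined as $V$ and $I$, with $\eta$ restricted to $K\setminus O$. Then $V'\le V+I'(z)$, so by independence
\[
\E e^{\theta V}\one\{\eta(O)=0,\ I(z)\le bu(z)\}=e^{-|O|}\,\E e^{\theta V'}\one\{I'(z)\le bu(z)\}\le e^{-|O|+\theta bu(z)}\,\E e^{\theta V}.
\]
For $\theta\le\theta_0(d)$ the last exponent is at most $-cu(z)$. Combine this with \eqref{eq:boxes}, \eqref{eq:self}, Wu's inequality \eqref{eq:wu} and \eqref{eq:doubling} to get
\[
\Ent e^{\theta V}\le C\theta^2\,\E e^{\theta V}\int_Ku^2e^{-cu}\le C\theta^2m\,\E e^{\theta V}.
\]
Equivalently, the derivative of $\theta^{-1}\log\E e^{\theta V}$ is at most $Cm$. Thus $\log\E e^{\theta(V-\E V)}\le C\theta^2m$ for $0\le\theta\le\theta_0$, and Markov's inequality gives the first assertion.

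For $t=n$, the process $\eta$ has at most $n$ points with probability at least $1/2$. By monotonicity, $\p(|K\setminus K_n|\ge a)\le2\p(V\ge a)$ for every $a$. By Lemma \ref{le:coupling}, the two means differ by at most $C\sqrt m$. This gives the second assertion for $r\ge2C\sqrt m$. For smaller $r$ it is trivial once $c$ is decreased.
\end{proof}

\subsection{Volume growth in Hilbert geometry}

Let $\rho$ be the length metric on $\inter K$ defined by the norms $\|\cdot\|_x$; it is equivalent to the Hilbert metric. Denote its balls by $B(x,r)$ and put $\mu(dx)=dx/u(x)$. Both $\rho$ and $\mu$ are unchanged by dilations of $K$.

Each $\log\ell$ is $1$-Lipschitz for $\rho$. Hence closed balls are compact and, by \eqref{eq:order}, $\log u$ is $d$-Lipschitz. For the same reason, balls of bounded radius $r$ have measure comparable to $r^d$.

\begin{theorem}\label{thm:growth}
There is $C_0=C_0(d)$ such that, for every convex body $K\subset\R^d$ of volume one, all $t\ge t_0$ and all $R\ge1$,
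\[
\mu\big\{y:\ tu(y)\ge e^{C_0R},\ \ \mu(B(y,R))>C_0R^d\big\}\le C_0R^{C_0}m(t).
\]
\end{theorem}

The proof rests on a Lipschitz subharmonic function with the following property: wherever its Laplacian is small, the space has Euclidean coordinates.

\begin{lemma}\label{le:CY}
On $\inter K$ there are a smooth Riemannian metric with $c\|v\|_x\le|v|_x\le C\|v\|_x$, and a smooth map $\Psi=(\psi_1,\ldots,\psi_d)$ into $\R^d$, such that $\mathcal E=\Delta(\psi_1+\dots+\psi_d)$ has the following properties. Here $\Delta$ is the Laplace--Beltrami operator.
\begin{itemize}
\item[(i)] $\mathcal E\ge0$, and $\mathcal E$ is uniformly continuous, with a modulus depending only on $d$.
\item[(ii)] There are $A\ge1$ and $c_0>0$, depending only on $d$, such that $|d\Psi_x(v)|\le A|v|_x$ for all $x$, and $|d\Psi_x(v)|\ge|v|_x/A$ whenever $\mathcal E(x)<c_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $N=d+1$ and let $\Omega\subset\R^N$ be the open cone over $\inter K\times\{1\}$. Let $\Phi$ be the function of Theorem \ref{thm:barrier}, and give $\Omega$ the metric $\Phi''$. Logarithmic homogeneity yields
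\begin{equation}\label{eq:euler}
\Phi''(p)p=-\Phi'(p),\qquad|p|_p^2=N,\qquad\Phi'''(p)[p,\cdot,\cdot]=-2\Phi''(p).
\end{equation}
Dilations are isometries, and rays are orthogonal to the level sets of $\Phi$. So $\Omega$ is the Riemannian product of $\R$ and $M=\{\Phi=0\}$. We identify $M$ with $\inter K$ along rays.

At $p=(x,1)$, the resulting norm of $v\in\R^d$ is $|v|_x=\min_s|(v,0)+sp|_p$. By \eqref{eq:dikin} it is comparable to
\[
\min_{s\in\R}\ \sup_\ell\Big|\frac{\ell(x+v)-\ell(x)}{\ell(x)}+s\Big| .
\]
Since $\ell\equiv1$ is allowed, this quantity lies between $\|v\|_x/2$ and $\|v\|_x$.

For $1\le j\le N$, let $b_j$ be the logarithm of the leading principal $j\times j$ minor of $\Phi''$, and put $\psi_j=b_j-2j\Phi/N$. These functions are constant on rays, and $\psi_N=0$.

Denote partial derivatives by subscripts and the inverse Hessian by $(\Phi^{ab})$. Differentiating the equation $\log\det\Phi''=2\Phi$ gives
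\begin{equation}\label{eq:MA}
\sum_{a,b}\Phi^{ab}\Phi_{abk}=2\Phi_k .
\end{equation}
The Riemannian volume has density $e^\Phi$. By \eqref{eq:MA} and \eqref{eq:euler}, for smooth $f$,
\[
\Delta f=e^{-\Phi}\sum_{a,b}\partial_a(e^\Phi\Phi^{ab}f_b)=\sum_{a,b}\Phi^{ab}f_{ab}+\sum_bp_bf_b .
\]
For $f=\psi_j$ the last sum vanishes, and the Laplacians on $\Omega$ and on $M$ agree.

Fix $p$. Apply the Gram--Schmidt procedure for $\Phi''(p)$ to the standard basis, and use the resulting linear coordinates. The change of coordinates is triangular, so it alters each $b_j$ only by a constant. At $p$ we have
\[
\partial_ab_j=\sum_{i\le j}\Phi_{iia},\qquad\partial_a^2b_j=\sum_{i\le j}\Phi_{iiaa}-\sum_{i,k\le j}\Phi_{ika}^2 .
\]
Since $b_N=2\Phi+\mathrm{const}$, the case $j=N$ gives $\sum_a\Phi_{iiaa}=2+\sum_{k,a}\Phi_{ika}^2$ for each $i$. Therefore
\begin{equation}\label{eq:bochner}
\Delta\psi_j=\sum_{i\le j<k}\ \sum_a\Phi_{ika}^2,\qquad\text{and hence}\qquad\mathcal E\ge\sum_{i<k}\sum_a\Phi_{ika}^2\ge0 .
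\end{equation}

In the same coordinates, on the Euclidean ball of radius $1/2$ about $p$, Theorem \ref{thm:barrier} and \eqref{eq:euler} bound $\Phi'$, $\Phi''$, $(\Phi'')^{-1}$ and $\Phi'''$ by $C$. So \eqref{eq:MA} is a uniformly elliptic equation for $\Phi_k$ with Lipschitz coefficients. The interior Schauder estimate bounds the $C^{1/2}$ norm of $\Phi'''$ on the ball of radius $1/4$ by $C$. By \eqref{eq:bochner}, $\mathcal E$ is a smooth function of $\Phi''$ and $\Phi'''$. This proves (i).

Consider the $N\times N$ matrix $S=(\Phi_{iia})_{i,a}$, whose entries are bounded by $2$. For $v$ tangent to $M$ we have $d\psi_j(v)=\sum_{i\le j}(Sv)_i$ for all $j\le N$, and $d\psi_N=0$. Thus $|d\Psi(v)|$ is comparable to $|Sv|$, which gives the upper bound in (ii).

By \eqref{eq:bochner} and the symmetry of $\Phi'''$, the off-diagonal entries of $S$ are at most $\sqrt{\mathcal E}$ in absolute value. By \eqref{eq:euler}, $(Sp)_i=-2$ and $|p|_p=\sqrt N$. If $\mathcal E$ is small enough, it follows that $|S_{ii}|\ge1/\sqrt N$ for all $i$, and that $\|S^{-1}\|\le C$. This is the lower bound in (ii).
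\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
We may replace $\rho$ and $\mu$ by the comparable Riemannian distance and volume of Lemma \ref{le:CY}. Let $L\le C$ be a Lipschitz constant of $\log u$. Let $\delta(x)\in[0,\infty]$ be the distance from $x$ to $Z=\{\mathcal E\ge c_0\}$, and put
\[
n(R,s)=\mu\{\delta\le R,\ \log(tu)\ge s\}.
\]

\emph{Step 1: balls far from $Z$.} Outside $Z$, the map $\Psi$ is a local diffeomorphism that changes lengths by a factor of at most $A$. Since closed balls are compact, every segment from $\Psi(x)$ of length less than $\delta(x)/A$ lifts to a path from $x$ avoiding $Z$. These lifts define an injective branch $\Theta$ of $\Psi^{-1}$ on the Euclidean ball of radius $\delta(x)/A$ about $\Psi(x)$.

Let $a=1/(2A^2)$ and $r\le a\delta(x)$. By uniqueness of lifts, every path from $x$ of length at most $r$ is the image under $\Theta$ of its image under $\Psi$. So $B(x,r)$ lies between the images under $\Theta$ of the Euclidean balls of radii $r/A$ and $Ar$. Consequently
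\begin{equation}\label{eq:flat}
cr^d\le\mu(B(x,r))\le Cr^d\qquad\text{for }r\le a\delta(x).
\end{equation}

\emph{Step 2: the unit neighborhood of $Z$.} The function $\chi=\min(1,\log_+(tu))$ is $L$-Lipschitz and compactly supported. By Green's formula, Lemma \ref{le:CY}(ii) and \eqref{eq:doubling},
\[
\int\chi\,\mathcal E\,d\mu=-\sum_j\int\langle\nabla\chi,\nabla\psi_j\rangle\,d\mu\le C\mu\{1\le tu\le e\}\le Cm(t).
\]
If $\delta(x)\le1$, then $\int_{B(x,2)}\mathcal E\,d\mu\ge c$ by Lemma \ref{le:CY}(i). If also $\log(tu(x))\ge1+2L$, then $\chi=1$ on $B(x,2)$. Integrating over such $x$, and using $\mu(B(y,2))\le C$ for all $y$, we get
\begin{equation}\label{eq:base}
n(1,1+2L)\le Cm(t).
\end{equation}

\emph{Step 3: larger neighborhoods.} Put $\varepsilon=a/10$ and suppose that $R<\delta(x)\le(1+\varepsilon)R$. Move from $x$ a distance $2\varepsilon R$ along a shortest path to $Z$, and call the resulting point $x'$. The ball $B(x',\varepsilon R)$ is contained in
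\[
B(x,3\varepsilon R)\cap\{R/2\le\delta\le R\},
\]
and by \eqref{eq:flat} it has measure at least $cR^d$. On the other hand, \eqref{eq:flat} gives $\mu(B(y,3\varepsilon R))\le CR^d$ whenever $\delta(y)\ge R/2$. Fubini's theorem now yields
\[
n\big((1+\varepsilon)R,\ s+3L\varepsilon R\big)\le C\,n(R,s).
\]
Iterating from \eqref{eq:base}, we obtain $n(R,CR)\le CR^Cm(t)$ for all $R\ge1$. Finally, for $C_0$ large, \eqref{eq:flat} shows that $\mu(B(y,R))>C_0R^d$ forces $\delta(y)\le R/a$. The theorem follows.
\end{proof}

\subsection{Influential points}

We can now verify (A4). Let $\sigma_T$ be the function $\sigma$ at scale $T$, transported to the body of volume one, and put $E_T=\{\sigma_T>m(T)^{1/2-\beta/8}\}$.

\begin{prop}\label{prop:sum}
For every convex body of volume one, $\sum_k\nu_{2^k}(E_{2^k})<\infty$.
\end{prop}

\begin{proof}
Throughout the proof $k$ is large. By \eqref{eq:m}, the sets $I_i=\{k:2^i\le m(2^k)<2^{i+1}\}$ are finite. Fix $k\in I_i$, work at scale $T=2^k$, and put
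\[
b=m^{1/2-\beta/8},\qquad\Lambda=2^{2(i+1)/\beta}.
\]
Since $b^{2+2\beta}\ge m^{1+\beta/2}$, Lemma \ref{le:sigma} gives
\begin{equation}\label{eq:crude}
\nu_T(E_T)\le C2^{-i\beta/2}.
\end{equation}

Call $x$ and $y$ \emph{close} if $\omega(x,y)\le\Lambda$ and $u(x),u(y)\ge1/\Lambda$. For such a pair let $z=(x+y)/2$. Then $B_x\subseteq2B_z$ and $|B_z|\le\Lambda^2|B_x|$, so John's theorem gives $B_z\subseteq C\Lambda^2B_x$. Also $z-x\in B_z$. At $w=(1-s)x+sz$ we have $B_w\supseteq(1-s)B_x+sB_z$, and therefore
\[
\|z-x\|_w\le\min\Big(\frac{C\Lambda^2}{1-s},\ \frac1s\Big).
\]
Integration in $s$ gives $\rho(x,z)\le C\log\Lambda$, and likewise for $y$. Hence there is $R=Ci$ such that close points are at distance less than $R/2$.

Write $\sigma=\sigma'+\sigma''$, where $\sigma'(x)$ is the part of the integral over the points $y$ close to $x$. If $x$ and $y$ are not close, then
\[
(1+\omega)^{-2}\le\Lambda^{-1}\omega^{-1}+\Lambda^{-\beta}\big(u(x)^{-\beta}+u(y)^{-\beta}\big)\omega^{\beta-1}.
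\]
By \eqref{eq:kernel} and Lemma \ref{le:hilbert}, applied to $H$, $H_\beta$ and $H_\beta^*$, we get $\|\sigma''\|_2^2\le C\Lambda^{-2\beta}m\le Cm^{-3}$.

Next let
\[
Y_k=\big\{y:\ 1/\Lambda\le u(y)\le2^d\Lambda,\ \ \mu(B(y,R))>C_0R^d\big\}.
\]
Suppose that $x$ is close to some $y\notin Y_k$. Then all points close to $x$ lie in $B(y,R)$, and so
\[
\sigma'(x)\le2^d\mu(B(y,R))\le Ci^d<b/2 .
\]
If there is no such $y$, then $u(x)^{-\beta}\sigma'(x)\le CH_\beta(g\one_{Y_k})(x)$ by \eqref{eq:kernel}.

On $E_T$ we have $u\le C/b$, by Lemma \ref{le:sigma}. So at each point of $E_T$, either $\sigma''\ge b/2$ or $H_\beta(g\one_{Y_k})\ge cb^{1+\beta}$. As $g^2\le1/u$, Chebyshev's inequality and Lemma \ref{le:hilbert} give
\begin{equation}\label{eq:fine}
\nu_T(E_T)\le Cm^{-3}+C2^{-i(1+\beta/2)}\mu(Y_k).
\end{equation}

Return to the body of volume one. There the first condition defining $Y_k$ reads $1/\Lambda\le2^ku\le2^d\Lambda$, so each point belongs to at most $Ci$ of the sets $Y_k$ with $k\in I_i$. Let $k^*=\max I_i$. For a suitable constant $C_1$ and all $k\le k^*-C_1i$, we have $2^{k^*}u\ge e^{C_0R}$ on $Y_k$. Theorem \ref{thm:growth} with $t=2^{k^*}$ yields
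\[
\sum_{k\in I_i,\ k\le k^*-C_1i}\mu(Y_k)\le Ci^Cm(2^{k^*})\le Ci^C2^i .
\]
Use \eqref{eq:fine} for these $k$, and \eqref{eq:crude} for the remaining ones, of which there are at most $C_1i+1$. Since $m(2^k)\ge ck$, we obtain
\[
\sum_{k\in I_i}\nu_{2^k}(E_{2^k})\le C\sum_{k\in I_i}k^{-3}+Ci^C2^{-i\beta/2}.
\]
The right-hand side is summable in $i$.
\end{proof}

\subsection{Proof of the laws of the iterated logarithm}

We turn to the setting of Theorem \ref{thm:general}; constants may now depend on those in its assumptions. For a given large $T$, divide $f$ by $a_T$ and drop the subscript $T$. Put $\kappa=\beta/8$ and $L=\log\log T$. By (A2), for $p\ge2$,
\begin{equation}\label{eq:trunc}
\nu(E)\le Cm^{-\beta/2},\qquad\int_E\sigma^2d\nu=o(m),\qquad\int_{E^c}\sigma^pd\nu\le Cm^{p/2-\kappa(p-2)}.
\end{equation}
For $s\in[0,2]$, let $\zeta_s$ be the restriction of $\eta_{sT}$ to $E^c$. These configurations come from a Poisson process $\zeta$ on $E^c\times[0,2]$ with intensity $\nu(dx)\,ds$. Let $\widetilde\zeta$ be its compensated version, and set
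\[
G_s=f(\zeta_s),\qquad\overline G_s=G_s-\E G_s,\qquad v(s)=\Var G_s .
\]
The law of $\zeta_s$ is that of $\eta_{sT}$ conditioned on $\{\eta_{sT}(E)=0\}$, an event of probability at least $1/2$. So (A1) also holds for $G_s$, $s\in[1/2,2]$.

By \eqref{eq:clark}, \eqref{eq:kunita} and \eqref{eq:trunc}, every square integrable functional $Z$ of $\zeta$ satisfies
\begin{equation}\label{eq:rosenthal}
\|D_{(y,w)}Z\|_p\le\sigma(y)\ \text{ for a.e. }(y,w)\quad\Longrightarrow\quad\|Z-\E Z\|_p\le C_p\sqrt m .
\end{equation}

\begin{lemma}\label{le:G}
The following statements hold as $T\to\infty$.
\begin{itemize}
\item[(i)] Uniformly in $s\in[1/2,2]$, we have $\|F_{sT}-G_s\|_2=o(\sqrt m)$ and $cm\le v(s)\le Cm$.
\item[(ii)] For $1/2\le s<s+h\le2$ and $p\ge2$,
\[
\E\sup_{s\le r\le s+h}|\overline G_r-\overline G_s|^p\le C_pm^{p/2}\big(h^{p/2}+hm^{-\kappa(p-2)}\big).
\]
\item[(iii)] For any choice of $s=s(T)\in[1/2,2]$, the variables $\overline G_s/\sqrt{2v(s)L}$ satisfy the large deviation principle with speed $L$ and rate function $z^2$.
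\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $U=\E(F_{sT}\mid\zeta_s)$. The Poincar\'e inequality \eqref{eq:poincare}, applied conditionally on $\zeta_s$, gives
\[
\E(F_{sT}-U)^2\le C\int_E\sigma^2d\nu=o(m).
\]
The event $\{\eta_{sT}(E)=0\}$ is independent of $\zeta_s$, and $F_{sT}=G_s$ on it. Hence $\E(G_s-U)^2\le2\E(F_{sT}-U)^2$, which proves the first claim. The bounds on $v(s)$ follow from (A3) and \eqref{eq:rosenthal}.

(ii) Put $Y_w=\int_{E^c}D_xG_w\,\nu(dx)$. Summing the jumps of $G$ and compensating them, we get
\[
\overline G_r-\overline G_s=\int_{E^c\times(s,r]}D_xf(\zeta_{w-})\,\widetilde\zeta(dx,dw)+\int_s^r(Y_w-\E Y_w)\,dw .
\]
The first term satisfies the required bound by \eqref{eq:kunita} and \eqref{eq:trunc}. By the integral bound in (A1) and \eqref{eq:rosenthal}, $\|Y_w-\E Y_w\|_p\le C_p\sqrt m$. So the supremum of the second term has $L_p$ norm at most $C_ph\sqrt m$.

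(iii) Write $v=v(s)$. Call an event \emph{negligible} if its probability is $O(m^{-q})$ for every $q$. By (A3), its probability is then $O(e^{-qL})$ for every $q$.

By \eqref{eq:clark}, $\overline G_s=\int\gamma\,d\widetilde\zeta$ with $\gamma(x,r)=\one\{r\le s\}\E(D_xG_s\mid\mathcal F_{r-})$. Jensen's inequality gives
\[
\|\gamma(x,r)\|_p\le C_p\sigma(x),\qquad\|D_{(y,w)}\gamma(x,r)\|_p\le\|D^2_{x,y}G_s\|_p\le C_p\sigma(x).
\]
Let $Q=\iint\gamma^2\,d\nu\,dr$, so that $\E Q=v$. Let $Q_1$ be the part of this integral over $\{\sigma\le m^{1/4}\}$. By (A2),
\[
\|Q-Q_1\|_p\le C_p\int_{\{\sigma>m^{1/4}\}}\sigma^2d\nu\le C_pm^{1-\beta/2}.
\]
Since $D(\gamma^2)=(2\gamma+D\gamma)D\gamma$, we also have
\[
\|D_{(y,w)}Q_1\|_p\le C_pm^{1/4}\int\|D^2_{x,y}G_s\|_{2p}\,\nu(dx)\le C_pm^{1/4}\sigma(y).
\]
By \eqref{eq:rosenthal}, $\|Q-v\|_p\le C_p(m^{3/4}+m^{1-\beta/2})\le C_pm^{1-2\kappa}$ for every $p$. Thus $|Q-v|\le m^{-\kappa}v$ outside a negligible event.

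Put $\gamma_1=\gamma\one\{|\gamma|\le m^{(1-\kappa)/2}\}$. By \eqref{eq:trunc}, for every $p$,
\[
\E\iint(\gamma-\gamma_1)^2d\nu\,dr\le C_pm^{1-\kappa(p-2)/2}.
\]
Let $\gamma_2$ be equal to $\gamma_1$ until $\int_0^r\!\int\gamma_1^2$ exceeds $(1+m^{-\kappa})v$, and to zero afterwards. Set $M=\int\gamma_2\,d\widetilde\zeta$ and $Q'=\iint\gamma_2^2$. Then $Q'\le(1+m^{-\kappa})v$ always. By the preceding estimates, outside a negligible event $\mathcal B$,
\[
|M-\overline G_s|\le1,\qquad Q'\ge(1-m^{-\kappa})v-1 .
\]

Fix $a\in\R$ and let $\theta=a\sqrt{L/(2v)}$. Since $\gamma_2$ is bounded and predictable,
\[
\E\exp\Big(\theta M-\iint(e^{\theta\gamma_2}-1-\theta\gamma_2)\,d\nu\,dr\Big)=1 .
\]
We have $|\theta\gamma_2|\le C|a|\sqrt L\,m^{-\kappa/2}\to0$. So the double integral is $(1+o(1))\theta^2Q'/2$, with a deterministic bound on the error. It follows that $\E e^{\theta M}\le e^{(a^2/4+o(1))L}$, and also that
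\[
1\le e^{-(a^2/4+o(1))L}\,\E e^{\theta M}+\big(\E e^{2\theta M}\big)^{1/2}\p(\mathcal B)^{1/2}.
\]
The last term tends to zero, by the upper bound applied to $2a$. Hence $L^{-1}\log\E e^{\theta M}\to a^2/4$.

Since $\theta M=aL\cdot M/\sqrt{2vL}$, the G\"artner--Ellis theorem gives the asserted principle for $M/\sqrt{2vL}$. This variable is exponentially equivalent to $\overline G_s/\sqrt{2vL}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{le:G}(i), and (ii) with $p=2$, uniformly in $r,s\in[1/2,2]$ with $|r-s|=o(1)$,
\begin{equation}\label{eq:norming}
\E F_{sT}-\E G_s=o(\sqrt m),\qquad\Var F_{sT}=(1+o(1))\,v(r).
\end{equation}

\emph{Upper bound.} Fix $\varepsilon\in(0,1)$ and let $T=2^k$, so that $L=\log k+O(1)$ and $m\ge ck$. Divide $[1,2]$ into $J=\lceil k^\varepsilon\rceil$ equal intervals with endpoints $s_j$. The choice of $s(T)$ in Lemma \ref{le:G}(iii) is arbitrary, so its bounds are uniform in $s$. Therefore
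\[
\p\Big(|\overline G_{s_j}|\ge(1+\varepsilon)\sqrt{2v(s_j)L}\ \text{ for some }j\Big)\le k^{\varepsilon-(1+\varepsilon)^2+o(1)}.
\]
By Lemma \ref{le:G}(ii),
\[
\p\Big(\max_j\sup_{s_j\le r\le s_{j+1}}|\overline G_r-\overline G_{s_j}|>\sqrt m\Big)\le C_p\big(J^{1-p/2}+m^{-\kappa(p-2)}\big).
\]
For large $p$, both bounds are summable in $k$. By (A4), almost surely $\eta_{2T}(E_T)=0$ for all large $k$, and then $F_{sT}=G_s$ for all $s\le2$. The Borel--Cantelli lemma and \eqref{eq:norming} give, almost surely,
\[
\limsup_{t\to\infty}\frac{|F_t-\E F_t|}{\sqrt{2\Var F_t\log\log t}}\le1+\varepsilon .
\]

\emph{The cluster set.} Let $\mathcal U$ be an open interval containing a point $z\in(-1,1)$. Choose $\varepsilon>0$ with $(1+\varepsilon)z^2<1$. Take $T=T_k=\exp(k^{1+\varepsilon})$ and $h=h_k=T_{k-1}/T_k$, so that $\sum_kh_k<\infty$.

Let $G^*=f(\zeta_1-\zeta_h)-\E G_{1-h}$. By reversal of time, $(G^*,\overline G_1)$ has the law of $(\overline G_{1-h},\overline G_1)$. Let $\mathcal A_k$ be the event that $G^*/\sqrt{2v(1-h)L}\in\mathcal U$ and that no point arrives in $E_{T_k}$ during $(T_{k-1},T_k]$. It depends only on the arrivals in this time interval, so the events $\mathcal A_k$ are independent. The two conditions defining $\mathcal A_k$ are also independent of each other, and Lemma \ref{le:G}(iii) gives
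\[
\p(\mathcal A_k)\ge k^{-(1+\varepsilon)z^2+o(1)}.
\]
Hence infinitely many $\mathcal A_k$ occur, almost surely.

By \eqref{eq:trunc} and Lemma \ref{le:G}(ii), the events $\{\eta_{T_{k-1}}(E_{T_k})>0\}$ and $\{|G^*-\overline G_1|>\sqrt m\}$ have probability at most $Ch_k$. They therefore occur only finitely often. So for infinitely many $k$ the event $\mathcal A_k$ holds together with $F_{T_k}=G_1$ and $|G^*-\overline G_1|\le\sqrt m$. By \eqref{eq:norming}, the cluster set meets the closure of $\mathcal U$. It is closed, so letting $\mathcal U$ range over intervals with rational endpoints shows that it contains $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
We may assume that $|K|=1$. Apply Theorem \ref{thm:general} with $m_T=m(T)$, the function $\sigma_T$ of Proposition \ref{prop:sum}, and $a_T=1/T$ for the volume or $a_T=1$ for face numbers. Condition (A1) is Lemma \ref{le:moments}, and (A2) is Lemma \ref{le:sigma}. Condition (A3) follows from \eqref{eq:m}, \eqref{eq:lower} and the last sentence of Section \ref{sec:prelim}. Condition (A4) is Proposition \ref{prop:sum}. Thus $\varphi(\Pi_t)$ satisfies the LIL.

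We have $\Pi_t=K_{N(t)}$, where $N(t)=\eta_t(K)$ takes every integer value. Almost surely $|N(t)-t|\le\sqrt{N(t)}\log N(t)$ for large $t$. By Lemma \ref{le:coupling} and \eqref{eq:lower}, uniformly for $|t-n|\le\sqrt n\log n$, the means and standard deviations of $\varphi(K_n)$ and $\varphi(\Pi_t)$ differ by $o(\sqrt{\Var\varphi(\Pi_t)})$. Hence $\varphi(K_n)$ satisfies the LIL as well.
\end{proof}

\appendix

\section{Auxiliary results from the literature}\label{app:tools}

\subsection*{Poisson functionals}
Let $Z$ be a square integrable functional of a Poisson process with finite intensity $\nu$. The Poincar\'e inequality \cite[Chapter 18]{LP2} states that
\begin{equation}\label{eq:poincare}
\Var Z\le\E\int(D_xZ)^2\nu(dx).
\end{equation}
Write $\Ent Y=\E Y\log Y-\E Y\log\E Y$. For bounded $Z$, Wu \cite{Wu} proved that $\Ent e^Z$ is at most $\E e^Z\int(D_xZ\,e^{D_xZ}-e^{D_xZ}+1)\,\nu(dx)$. In particular, if $D_xZ\le0$, then
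\begin{equation}\label{eq:wu}
\Ent e^Z\le\frac12\,\E e^Z\int(D_xZ)^2\nu(dx).
\end{equation}

Now let $\zeta$ be a Poisson process on $\XX\times[0,2]$ with intensity $\nu(dx)\,dr$ and natural filtration $(\mathcal F_r)$. For a square integrable functional $Z$ of $\zeta$, the Clark--Ocone formula \cite{LP1} reads
\begin{equation}\label{eq:clark}
Z-\E Z=\int\E(D_{(x,r)}Z\mid\mathcal F_{r-})\,\widetilde\zeta(dx,dr).
\end{equation}
The predictable version of the conditional expectation is obtained by integrating out the points with time coordinate at least $r$. For predictable $\gamma$ and $p\ge2$, Kunita's inequality \cite{Ku}, followed by Minkowski's inequality, gives
\begin{equation}\label{eq:kunita}
\E\sup_s\Big|\int_{\XX\times[0,s]}\gamma\,d\widetilde\zeta\Big|^p\le C_p\Big(\iint\|\gamma(x,r)\|_p^2\,d\nu\,dr\Big)^{p/2}+C_p\iint\|\gamma(x,r)\|_p^p\,d\nu\,dr .
\end{equation}

\subsection*{The Cheng--Yau metric}
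The existence part of the next theorem goes back to Cheng and Yau \cite{ChY}. In this form it is due to Hildebrand \cite{Hi} and Fox \cite{Fo}. The last two assertions hold for all self-concordant barriers with parameter $N$; see \cite[Chapter 2]{NN}.

\begin{theorem}\label{thm:barrier}
Let $\Omega\subset\R^N$ be a nonempty open convex cone whose closure contains no line. There is a smooth $\Phi\colon\Omega\to\R$ with positive definite Hessian, tending to infinity at $\partial\Omega$, such that
\[
\det\Phi''=e^{2\Phi},\qquad\Phi(sp)=\Phi(p)-N\log s,\qquad|\Phi'''(p)[h_1,h_2,h_3]|\le2|h_1|_p|h_2|_p|h_3|_p,
\]
where $|h|_p^2=\Phi''(p)[h,h]$. Moreover, $\Phi''(p)/4\le\Phi''(p+h)\le4\Phi''(p)$ for $|h|_p\le1/2$, and
\begin{equation}\label{eq:dikin}
\{h:|h|_p<1\}\subseteq(\Omega-p)\cap(p-\Omega)\subseteq\{h:|h|_p\le1+3N\}.
\end{equation}
\end{theorem}

\section{Samples of fixed size}\label{app:binomial}

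\begin{lemma}\label{le:coupling}
At scale $n$, we have $\|\varphi(\Pi_t)-\varphi(K_n)\|_2=o(\sqrt{m})$ as $n\to\infty$, uniformly in $K$ and in $|t-n|\le\sqrt n\log n$.
\end{lemma}

\begin{proof}
Let $\Delta_i=\varphi(K_i)-\varphi(K_{i-1})$ for $n/2<i\le2n$. The point $X_i$ has density $1/n$, so Lemmas \ref{le:moments} and \ref{le:sigma} give $\E\Delta_i^2\le Cn^{-1}\int\sigma^2\le Cm/n$.

For $i<j$, condition on $X_i=x$ and $X_j=y$. Directly from the definition, $W(y,X\cup\{x\})\le2^dW(y,X)$. By Lemmas \ref{le:W} and \ref{le:moments} and the Cauchy--Schwarz inequality,
\[
\E|\Delta_i\Delta_j|\le Cn^{-2}\iint\sigma(x)\sigma(y)\,dx\,dy\le C(m/n)^2 .
\]
Consequently, for $n/2\le k\le2n$,
\[
\E\big(\varphi(K_k)-\varphi(K_n)\big)^2\le C|k-n|\frac mn+C(k-n)^2\frac{m^2}{n^2}.
\]
Now $\Pi_t=K_N$, where $N$ is Poisson with mean $t$ and independent of $(X_i)$, and $\E(N-n)^2\le Cn\log^2n$. Since $0\le\varphi(K_k)\le n+k^d$, the values $N\notin[n/2,2n]$ contribute $O(e^{-cn})$. We obtain
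\[
\E\big(\varphi(\Pi_t)-\varphi(K_n)\big)^2\le Cm\Big(\frac{\log n}{\sqrt n}+\frac mn\log^2n\Big),
\]
which is $o(m)$ by \eqref{eq:m}.
\end{proof}

\end{document}
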